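# SHARP LOWER BOUNDS FOR THE DENSITY OF LOCALLY ELLIPTIC ITÔ PROCESSES UNDER A DINI CONDITION

Claude

*Autonomous unpublished manuscript*

We consider an Itô process which is elliptic in a tube around a deterministic curve joining $x_0$ to $y$. Bally bounded the density at $y$ from below under assumptions on $q+2$ Malliavin derivatives, $q$ being the dimension. We show that no derivative is needed. A Dini condition on a conditional $L^p$-norm implies that a continuous local density exists, and gives a lower bound whose leading term is exactly one half of the energy of the curve. The Dini condition, the constant $1/2$ and the order of the remainder are all optimal.

For a diffusion whose coefficient $\sigma$ is $\alpha$-Hölder near the curve, we obtain the same leading term for every square integrable control. The remainder involves the power $4/(2+\alpha)$ of the control, and this power is optimal too.

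**1. Introduction.** The density of a general Itô process solves no closed parabolic equation, so the analytic methods for Gaussian lower bounds do not apply to it. Kohatsu-Higa [11] obtained such bounds for uniformly elliptic Wiener functionals by Malliavin calculus. Bally [2] localized the method, so that ellipticity is required only near one curve. Subsequently, Bally, Fernández and Meda [5] estimated tube probabilities under local conditions on the coefficients. Bally and Caramellino [3] reduced to two the number of Malliavin derivatives needed to pass to the density. Hörmander-type conditions are treated in [4].

Less is known without differentiability. The method of Fournier and Printems [8], developed in [13], gives existence and Besov regularity of the density, but no pointwise lower bound. The bounds of [6, 14] allow a path-dependent drift, with a constant or Markovian diffusion coefficient. For uniformly parabolic operators with coefficients of Dini mean oscillation, Gaussian bounds are proved in [7, 10], with an unspecified constant in the exponent. The exact constant appears in Varadhan's small time asymptotics [15] and, in divergence form, in the estimates of Norris and Stroock [12].

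We work in the framework of [2]. Let
$$X_t=x_0+\int_0^tU_s\,dB_s+\int_0^tV_s\,ds$$
take values in $R^q$, and define the remainder $\Gamma$ by
$$X_{t+\delta}=X_t+U_t(B_{t+\delta}-B_t)+\Gamma_\delta(t).\tag{1}$$
We are given a curve $x_t$ from $x_0$ to $y$, radii $r_t$ and positive definite matrices $Q_t$, and we put $|v|_t=|Q_t^{-1/2}v|$. On the event $\{|X_t-x_t|_t\le r_t\}$ we assume

(H, i) $\qquad Q_t\le U_tU_t^*\le aQ_t,$

(H, ii) $\qquad E\big(|\Gamma_\delta(t)|_t^p\mid\mathcal F_t\big)^{1/p}\le\sqrt\delta\;\omega(\delta/r_t^2).$

Here $p>1$ is arbitrary and $\int_0^1\omega(u)\,du/u<\infty$. In [2], $\omega$ is a power and the left-hand side of (H, ii) is a Sobolev norm of order $q+2$. We prove (Theorem 8) that $X_T$ has a continuous density near $y$ and that
$$p_T(x_0,y)\ge\frac1{T^{q/2}\sqrt{\det Q_T}}\exp\Big(-\frac{\mathcal E}2-C(n+\mathcal E)\,\omega\Big(\frac n{n+\mathcal E}\Big)\Big),\tag{2}$$
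where
$$\mathcal E=\int_0^T|\dot x_t|_t^2\,dt,\qquad n=1+\int_0^T\frac{dt}{r_t^2}.$$
In Theorem 17 of [2], the continuous density is a hypothesis, the speed of the curve must be dominated by a slowly varying function, and the energy is multiplied by a constant larger than $48q$.

The proof starts from the frozen Gaussian kernel of [2, 8, 11]. We use it at all the times $T-2^{-k}$, and we bound the error at each scale by the supremum of the approximate density at the preceding scale. Gronwall's lemma then takes the place of integration by parts. To transport this estimate along the curve we use a chain argument, as in [2], combined with changes of probability which lose nothing in the leading term.

For a diffusion $dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt$ the remainder is smaller. Let $\dot x_t=\sigma(x_t)\phi_t$. Suppose that $\sigma$ is $\alpha$-Hölder and $b$ is bounded at the scale $r_t$ around $x_t$, and put $\beta=4/(2+\alpha)$. Then (Theorem 12)
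$$p_T(x_0,y)\ge\frac1{T^{q/2}\sqrt{\det\sigma\sigma^*(y)}}\exp\Big(-\frac12\int_0^T|\phi_t|^2dt-C-C\int_0^T\frac{1+(r_t|\phi_t|)^\beta}{r_t^2}\,dt\Big),\tag{3}$$
with $C=C(q,\alpha)$. Theorem 24 of [2] assumes $C^{q+2}$ coefficients. Its leading term is a multiple of $\mu^4d_\theta^2$, where $\mu$ measures the ellipticity and the distance $d_\theta$ involves five constraints on the control. Corollary 13 replaces this term by $\frac12d_\mu^2$, where $d_\mu\le d_\theta$ involves only the constraint $\mu$.

The Appendix shows that the Dini condition and the remainders in (2) and (3) cannot be improved. We do not compute the constants $C$, and we do not treat Hörmander-type degeneracy.

**2. Evolution sequences.** Throughout, $B$ is a finite or infinite dimensional Brownian motion for a filtration $(\mathcal F_t)$, and $E_t$, $P_t$ denote conditioning on $\mathcal F_t$. Matrices carry the Hilbert–Schmidt norm. We fix $p>1$ and write
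$$\|Y\|_{p,t}=(E_t|Y|^p)^{1/p},\qquad [Y]_t=\big\||Y|\wedge1\big\|_{p,t}.$$
The centered Gaussian density with covariance $\Sigma$ is $g(\Sigma,\cdot)$.

A *modulus* is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(u)/\sqrt u$ is nonincreasing. It is a *Dini modulus* if $S(\omega):=\sum_{k\ge0}\omega(2^{-k})<\infty$. In this case $S(\omega(\eta\,\cdot))\to0$ as $\eta\to0$.

2.1. *Infinite evolution sequences.* In this subsection and the next, $h_k=2^{-k}$ and $t_k=1-h_k$. Let $D$ be a closed ball.

DEFINITION 1. An *evolution sequence* consists of $\mathcal F_{t_k}$-measurable vectors $F_k$, matrices $\Sigma_k$ and events $A_k\subset\{F_k\in D\}$, $k\ge0$, with the following properties on $A_k$. One has
$$F_{k+1}=F_k+\sqrt{h_{k+1}}\,(J_k+R_k),$$
where $J_k$ has the law $N(0,\Sigma_k)$ conditionally on $\mathcal F_{t_k}$, and

(E, i) $\quad a^{-1}\mathrm{Id}\le\Sigma_k\le a\,\mathrm{Id}$,

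(E, ii) $\quad [R_k]_{t_k}+[(\Sigma_{k+1}-\Sigma_k)1_{A_{k+1}}]_{t_k}\le\varepsilon_k$,

(E, iii) $\quad P_{t_k}(|F_{k+1}-F_k|\ge u)\le3\exp(-c_0u/\sqrt{h_{k+1}})$ for $0<u\le\operatorname{radius}(D)$.

The numbers $a,c_0,\varepsilon_k$ are deterministic.

We introduce the approximate densities, together with the contributions of the trajectories which enter or leave the sets $A_k$:
$$\begin{aligned}m_k(z)&=E\big(1_{A_k}\,g(h_k\Sigma_k,z-F_k)\big),\\ m_k^+(z)&=E\big(1_{A_{k+1}\setminus A_k}\,g(h_{k+1}\Sigma_{k+1},z-F_{k+1})\big),\\ m_k^-(z)&=E\big(1_{A_k\setminus A_{k+1}}\,g(h_{k+1}\Sigma_k,z-F_{k+1})\big).\end{aligned}$$

PROPOSITION 2. *Let $D'\subset D$ be a closed ball. Suppose that $S=\sum\varepsilon_k$, $S^+=\sum\sup_Dm_k^+$ and $S^-=\sum\sup_{D'}m_k^-$ are finite. Then $m_k$ converges uniformly on $D'$ to a continuous function $m$, and*
$$\sup_{D'}|m-m_0|\le CSe^{CS}(1+S^+)+S^++S^-,\tag{4}$$
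*with $C=C(q,p,a,c_0)$. If $F_k\to F$ a.s., then $\int fm=\lim E(1_{A_k}f(F))$ for every continuous $f$ supported in $D'$.*

PROOF. Fix $z\in D$. Put $h=h_{k+1}$ and $w=(z-F_k)/\sqrt h$. Let $\widetilde\Sigma$ equal $\Sigma_{k+1}$ on $A_{k+1}$ and $\Sigma_k$ elsewhere. On $A_k$ we have $g(h_k\Sigma_k,z-F_k)=h^{-q/2}E_{t_k}g(\Sigma_k,w-J_k)$. Therefore $m_{k+1}-m_k=e_k+m_k^+-m_k^-$, where
$$e_k(z)=h^{-q/2}E\big(1_{A_k}\{g(\widetilde\Sigma,w-J_k-R_k)-g(\Sigma_k,w-J_k)\}\big).$$
By (E, i), the absolute value of the difference in braces is at most
$$C\big(|R_k|\wedge1+|\widetilde\Sigma-\Sigma_k|\wedge1\big)\big(e^{-|w-J_k-R_k|}+e^{-|w-J_k|}\big).$$
By (E, iii) with $u=|z-F_k|/2$, the last factor has conditional $L^{p/(p-1)}$-norm at most $Ce^{-c|w|}$. Hölder's inequality gives
$$|e_k(z)|\le C\varepsilon_kh^{-q/2}E\big(1_{A_k}e^{-c|z-F_k|/\sqrt h}\big).$$

Take a maximal $\sqrt h$-separated subset $(z_i)$ of $D$. The balls of radius $\sqrt h$ around these points cover $D$, and $\sum_ie^{-c|z-z_i|/\sqrt h}\le C$. Moreover, by (E, i),
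$$P(A_k,\ |F_k-z_i|\le\sqrt h)\le Ch^{q/2}m_k(z_i).$$
We obtain the key inequality
$$\sup_D|e_k|\le C\varepsilon_k\sup_Dm_k.$$
Since $m_k^-\ge0$ and $m_0\le C$, induction gives $\sup_Dm_k\le Ce^{CS}(1+S^+)$. Summing the differences $m_{k+1}-m_k$ proves the uniform convergence and (4). Each $m_k$ is continuous, hence so is $m$. The last assertion follows from the uniform continuity of $f$. □

2.2. *Density evaluations in short time.* Let $Z_t$, $0\le t\le1$, be continuous and adapted, and let $U$ be adapted. Define $\Gamma$ by (1), with $Z$ in place of $X$. We say that $H(a,\rho,\omega)$ holds if, for $0\le t<t+\delta\le1$,
$$a^{-1}\mathrm{Id}\le U_tU_t^*\le a\,\mathrm{Id},\qquad[\Gamma_\delta(t)/\sqrt\delta]_t\le\omega(\delta)\qquad\text{on }\{|Z_t|<\rho\}.$$
The increments of $U$ are controlled by $\Gamma$, because for $s<t<u$
$$(U_t-U_s)(B_u-B_t)=\Gamma_{u-s}(s)-\Gamma_{t-s}(s)-\Gamma_{u-t}(t).\tag{5}$$
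Exponential tails come from the continuity of the paths, by the classical argument behind the Ottaviani and John–Nirenberg inequalities.

LEMMA 3. *Assume $H(a,\rho,\omega)$ with $\omega(1)\le1/8$. There is $c_0=c_0(q,a)>0$ such that, for $s<t$ and $u,u'>0$, both of the following are at most $3\exp(-c_0u/\sqrt{t-s})$:*

(a) $P_s(\sup_{s\le v\le t}|Z_v-Z_s|\ge u)$, *on the event* $\{|Z_s|+u<\rho\}$;

(b) $P(|Z_s|>u+u',\ |Z_t|\le u')$, *provided that* $u+u'<\rho$.

PROOF. Let $w=(1+\sqrt{8qa})\sqrt{t-s}$. For $v\in[s,t]$, Markov's inequality gives $P_v(|Z_t-Z_v|>w)\le1/4$ on $\{|Z_v|<\rho\}$. This extends to stopping times $v$ with values in $[s,t]$: approximate from above by finitely valued ones and use Fatou's lemma, both events being defined by strict inequalities.

In case (a), put $\psi_v=|Z_v-Z_s|$ and let $G\in\mathcal F_s$ be contained in $\{|Z_s|+u<\rho\}$. In case (b), put $\psi_v=u+u'-|Z_v|$ and $G=\{\psi_s<0\}$. For $0\le j\le u/(3w)$ let
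$$\tau_j=\inf\{v\ge s:\psi_v\ge3wj\},\qquad G_j=G\cap\{\tau_j\le t\}.$$
On $G_j$ we have $|Z_{\tau_j}|<\rho$. On $G_{j+1}$ the points $Z_{\tau_j}$ and $Z_{\tau_{j+1}}$ are at least $3w$ apart, so one of them is farther than $w$ from $Z_t$. Thus $P(G_{j+1})\le\frac14P(G_j)+\frac14P(G_{j+1})$, whence $P(G_j)\le3^{-j}P(G)$. Take $j=\lfloor u/(3w)\rfloor$. □

PROPOSITION 4. *Assume $H(a,\rho,\omega)$, where $\omega$ is a Dini modulus with $\omega(1)\le1/8$.*

(i) *The law of $Z_1$ has a continuous density on $\{|z|<\rho/8\}$.*

(ii) *For each $L>0$ there are $c,\varepsilon_*,\rho_*>0$, depending only on $q,p,a,L$, such that if $Z_0=0$, $S(\omega)\le\varepsilon_*$ and $\rho\ge\rho_*$, then*
$$P_0\Big(Z_1\in dz,\ \sup_{t\le1}|Z_t|<\rho_*\Big)\ge c\,dz\qquad\text{on }\{|z|\le L\}.$$

PROOF. Take $D=\{|z|\le\rho/3\}$, $F_k=Z_{t_k}$, $\Sigma_k=U_{t_k}U_{t_k}^*$ and $R_k=\Gamma_{h_{k+1}}(t_k)/\sqrt{h_{k+1}}$. For any adapted events $A_k\subset\{F_k\in D\}$, this is an evolution sequence with $\varepsilon_k=C\omega(h_k)$.

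Indeed, (E, iii) is Lemma 3(a). For a matrix $W$ with $q$ rows and a standard Gaussian $\xi$, consideration of the longest row shows that $E(|W\xi|\wedge1)^p\ge c(|W|\wedge1)^p$. So (5), used at the times $t_k<t_{k+1}<1$, yields
$$[(U_{t_{k+1}}-U_{t_k})1_{A_{k+1}}]_{t_k}\le C\omega(h_k)\qquad\text{on }A_k.$$
Both matrices are bounded on $A_k\cap A_{k+1}$, and (E, ii) follows.

Let $u_k$ be proportional to $2^{-k/4}$, with $\sum_{k\ge0}u_k=\rho/6$.

(i) Choose $A_k=\{|F_k|\le\rho/6+\sum_{j\ge k}u_j\}$ and $D'=\{|z|\le\rho/8\}$. Lemma 3(b) gives $m_k^+\le C2^{kq/2}\exp(-c\rho2^{k/4})$. Outside $A_{k+1}$ we have $|F_{k+1}|>\rho/6$, so $m_k^-\le C2^{kq/2}\exp(-c\rho^22^k)$ on $D'$. Thus Proposition 2 applies. Since $1_{A_k}\to1$ on $\{Z_1\in D'\}$, the limit $m$ is the local density.

(ii) We may take $\rho=\rho_*$ and condition on an arbitrary event of $\mathcal F_0$ of positive probability. Choose $A_0=\Omega$ and
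$$A_{k+1}=A_k\cap\Big\{\sup_{t_k\le t\le t_{k+1}}|Z_t-F_k|<u_k\Big\}.$$
Then $m_k^+=0$, and $m_k^-\le C2^{kq/2}\exp(-c\rho_*2^{k/4})$ by Lemma 3(a). On $\{|z|\le L\}$, $m_0$ has a positive lower bound depending only on $q,a,L$. If $\rho_*>3L$ is large and $\varepsilon_*$ is small, (4) with $D'=D$ shows that $m$ is at least half of this bound there. Finally, $m$ is the density of $P(Z_1\in dz,\ \bigcap A_k)$, and $\sup|Z_t|<\rho_*$ on $\bigcap A_k$. □

2.3. *Time grids and the chain argument.* From now on $r:[0,T]\to(0,\infty)$ is such that $r^2$ is 1-Lipschitz. The following bisection is a standard device of adaptive approximation. It removes the need for any regularity of the speed of the curve.

LEMMA 5. *Let $0<\eta\le1$, $\beta>1$ and $0\le f\in L^\beta[0,T]$. There is a grid $0=t_0<\dots<t_N=T$, with steps $\delta_k=t_k-t_{k-1}$, such that each of its intervals $I$ satisfies*
$$|I|\le\eta\min_Ir^2,\qquad|I|\Big(\frac1{|I|}\int_If\Big)^\beta\le1,\tag{6}$$
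*and*
$$N\le1+\frac4\eta\int_0^T\frac{dt}{r_t^2}+C_\beta\int_0^Tf^\beta dt,\qquad\prod_{k<N}\Big(1\wedge\frac{\delta_{k+1}}{\delta_k}\Big)\ge2^{-N}.$$

PROOF. Call a dyadic subinterval of $[0,T]$ bad if it violates (6), and let $f^*$ be the dyadic maximal function of $f$. If $I$ is bad and $t\in I$, then $|I|^{-1}\le2/(\eta r_t^2)+f^*(t)^\beta$. Summing a geometric series, we see that the number of bad intervals is
$$\int_0^T\sum_{I\ni t,\ I\text{ bad}}\frac1{|I|}\,dt\le2\int_0^T\Big(\frac2{\eta r_t^2}+f^*(t)^\beta\Big)dt.$$
Starting from $[0,T]$, bisect bad intervals until none is left. There are $N-1$ bisections, so Doob's inequality gives the bound on $N$.

If $\delta_{k+1}=2^{-j}\delta_k$ with $j\ge1$, then the $j$ intervals $[t_k,t_k+2^{-i}\delta_k]$, $0\le i<j$, have been bisected. Different $k$ give different intervals, so these exponents $j$ add up to at most $N-1$. □

Consider such a grid, a curve $x$ from $x_0$ to $y$, and matrices with $Q_{t_{k-1}}\le aQ_{t_k}$. Put $Y_k=X_{t_k}-x_{t_k}$ and $D_k=\{z:|z|_{t_{k-1}}^2\le\delta_k\}$.

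PROPOSITION 6. *Suppose that there are deterministic numbers $L_k$ and linear forms $\ell_k$ such that, on $\{Y_{k-1}\in D_k\}$,*
$$P_{t_{k-1}}(Y_k\in dz)\ge\frac{\exp(-L_k-\ell_k(z-Y_{k-1}))}{\delta_k^{q/2}\sqrt{\det Q_{t_{k-1}}}}\,dz\qquad\text{on }D_k.\tag{7}$$
*If $X_T$ has a continuous density near $y$, then*
$$p_T(x_0,y)\ge\frac{\exp(-\sum_kL_k-C(q,a)N)}{T^{q/2}\sqrt{\det Q_T}}.$$

PROOF. For $1\le k<N$, the ellipsoid $O_k=\{|z|^2_{t_{k-1}}\le(\delta_k\wedge\delta_{k+1})/a\}$ lies in $D_k\cap D_{k+1}$. By successive conditioning, $p_T(x_0,y)$ is at least the integral over $O_1\times\dots\times O_{N-1}$ of the product of the kernels in (7), with $z_0=z_N=0$. Each $O_k$ is symmetric, so Jensen's inequality eliminates the linear forms. The volume of $O_k$ is
$$c(q,a)(\delta_k\wedge\delta_{k+1})^{q/2}\sqrt{\det Q_{t_{k-1}}}.$$
We conclude by Lemma 5, $\delta_N\le T$ and $Q_{t_{N-1}}\le aQ_T$. □

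To *normalize* an interval $[t,t+\delta]$ means to map it onto $[0,1]$, to rescale $B$ accordingly, and to apply $\delta^{-1/2}Q_t^{-1/2}$ in space. Energies are unchanged, $r$ is divided by $\sqrt\delta$, and $Q_t$ becomes $\mathrm{Id}$. In (7), $D_k$ becomes the unit ball and the denominator disappears.

**3. Elliptic Itô processes.** In this section we only use that $X$ is continuous and adapted, that $X_0=x_0$, and that $U$ is adapted. The remainder $\Gamma$ is defined by (1). Let $x$ be an absolutely continuous curve from $x_0$ to $y$. Let $Q_t$ be a measurable family of deterministic positive definite matrices such that
$$a^{-1}Q_t\le Q_s\le aQ_t\qquad\text{for }|s-t|\le r_t^2.$$

DEFINITION 7. The curve $x$ is *$(r,a,Q,\omega)$-elliptic* for $X$ if (H, i) and (H, ii) hold a.s. on $\{|X_t-x_t|_t\le r_t\}$, for all $0\le t<T$ and $0<\delta\le r_t^2\wedge(T-t)$.

THEOREM 8. *Let $p>1$ and let $\omega$ be a Dini modulus. Suppose that $x$ is $(r,a,Q,\omega)$-elliptic for $X$ and has finite energy $\mathcal E$. Then $X_T$ has a continuous density in a neighborhood of $y$, and (2) holds with a constant $C$ depending only on $q,p,a,\omega$.*

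REMARK 9. This covers the setting of Theorem 17 in [2]. We read condition (16) of that paper in both directions of time, as it is used in Steps 3 and 4 of the proof there. In its notation, take
$$r_t^2=\inf_s\big(\pi(s)\wedge h+|t-s|\big),\qquad\omega(u)=Cu^{\nu\wedge1/2},$$
and replace $a$ by $a\vee m_Q^2$. Then $r_t^{-2}\le1/h+m_\pi/\pi(t)$.

The time $t=0$ is excluded in [2], and this makes no difference. The proof below applies on $[t',T]$ conditionally on $\{|X_{t'}-x_{t'}|^2_{t'}\le\delta_1\}$. As $t'\downarrow0$, $\delta_1$ stays bounded below, so the probability of this event tends to one.

The theorem also covers path-dependent equations with bounded coefficients and a uniformly elliptic $\sigma$ such that
$$|\sigma(s,w)-\sigma(t,w)|\le C\Big(\sqrt{s-t}+\sup_{t\le u\le s}|w_u-w_t|\Big)^\alpha,\qquad t<s.$$
In this case Itô's isometry gives (H, ii) with $p=2$ and $\omega(u)=Cu^{\alpha/2}$.

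The main work is the following estimate on one interval of the grid. The energy on this interval may be arbitrarily large.

LEMMA 10. *There are $\eta\in(0,1)$ and $C$, depending only on $q,p,a,\omega$, with the following property. Let $I$ be an interval with $|I|\le\eta\min_Ir^2$, let $\mathcal E_I$ be the energy of $x$ on $I$, and let $M=\lceil\mathcal E_I\rceil+2$. After normalization of $I$, on $\{|X_0-x_0|\le1\}$,*
$$P_0(X_1-x_1\in dz)\ge\exp\big(-\tfrac12\mathcal E_I-CM\omega(1/M)\big)\,dz\qquad\text{on }\{|z|\le1\}.$$

PROOF. Put $R=(a\eta)^{-1/2}$ and $\varepsilon=\omega(1/M)$, so that $cM^{-1/2}\le\varepsilon\le C$. We have $a^{-1}\mathrm{Id}\le Q_t\le a\,\mathrm{Id}$ and, on $\{|X_t-x_t|\le R\}$,
$$Q_t\le U_tU_t^*\le a^2\,\mathrm{Id},\qquad\|\Gamma_\delta(t)\|_{p,t}\le\sqrt{a\delta}\,\omega(\eta\delta).\tag{8}$$
Three parameters will be chosen, in this order: $\kappa$ small, $K$ large, $\eta$ small. The constants $C$ in Steps 1–4 do not depend on $K$ or $\eta$. By compactness, it suffices to prove the bound in some neighborhood of each fixed $z$ with $|z|\le1$.

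We shall use the following form of the Cauchy–Schwarz inequality, valid for every curve $\zeta$:
$$\Big|\Big(\int_s^uQ_t\,dt\Big)^{-1/2}(\zeta_u-\zeta_s)\Big|^2\le\int_s^u|\dot\zeta_t|_t^2\,dt.\tag{9}$$

*Step* 1. *A taut string.* We replace $x$ by a nearby curve whose maximal speed is paid for by a saving in energy.

The curve $x'_t=x_t+tz$ has energy at most $\mathcal E_I+C\sqrt M$. Let $\Delta_i$ be its increment on $[(i-1)/M,i/M]$, and let $\bar Q_i$ be the integral of $Q$ over this interval. Let $w$ minimize the convex function
$$\Phi(w)=\frac12\sum_{i=1}^M|\bar Q_i^{-1/2}(\Delta_i+w_i-w_{i-1})|^2$$
subject to $w_0=w_M=0$ and $|w_i|\le K$. Put $\lambda_i=\bar Q_i^{-1}(\Delta_i+w_i-w_{i-1})$. The gradient of $\Phi$ with respect to $w_i$ is $\lambda_i-\lambda_{i+1}$, so minimality gives $\langle w_i,\lambda_i-\lambda_{i+1}\rangle=-K|\lambda_i-\lambda_{i+1}|$. By convexity and (9),
$$\Phi(w)+K\sum_{i<M}|\lambda_i-\lambda_{i+1}|\le\Phi(0)\le\tfrac12\mathcal E_I+C\sqrt M.$$

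Let $\bar x$ start at $x_0$ and have derivative $Q_t\lambda_i$ on the $i$th interval. Then $\bar x_{i/M}=x'_{i/M}+w_i$, so $\bar x_1=x_1+z$. The energy of $\bar x$ is $\bar{\mathcal E}=2\Phi(w)\le CM$, and in particular $\min|\lambda_i|\le C\sqrt M$. A curve of energy at most $CM$ moves by at most $C$ in time $1/M$. With $v=\sqrt M+\sum|\lambda_i-\lambda_{i+1}|$, we therefore have
$$|\bar x_t-x_t|\le K+C,\qquad|\dot{\bar x}_t|\le Cv,\qquad\tfrac12\bar{\mathcal E}+Kv\le\tfrac12\mathcal E_I+(C+K)\sqrt M.\tag{10}$$
In Steps 2–4, all energies refer to $\bar x$.

*Step* 2. *Cells and blocks.* Choose $h=2^{-j_0}\in(v^{-2}/2,v^{-2}]$. Cut each interval $[1-2^{-j},1-2^{-j-1}]$, $0\le j<j_0$, into *cells* of length at most $1/M$ and energy at most $1$. This can be done with $c_j$ cuts in the $j$th interval, where $\sum c_j\le CM$.

Within each of these intervals, group consecutive cells into *blocks* of $l=\lceil\kappa\varepsilon^{-2}\rceil$ cells, the last block being possibly incomplete. The $j$th interval contains at most $1+c_j\varepsilon^2/\kappa$ blocks, and its energy $e_j$ is at most $Cv^22^{-j}$. Denoting by $\mathcal E_b$ the energy of a block $b$, we get
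$$\sum_b(1+\sqrt{\mathcal E_b})\le\sum_{j<j_0}\Big(1+\frac{c_j\varepsilon^2}\kappa+\sqrt{e_j}+\varepsilon\sqrt{\frac{c_je_j}\kappa}\Big)\le C_\kappa(v+M\varepsilon).\tag{11}$$

*Step* 3. *The covariance on a cell.* We claim that, for a cell $[s,u]$ and on $\{|X_s-x_s|\le R/2\}$,
$$\int_s^uQ_t\,dt\le(1+C\varepsilon)(u-s)\,U_sU_s^*.\tag{12}$$
Let $s<t<u$ and $G=\{|X_t-x_t|\le R\}$. Since $E_s|X_t-X_s|+|x_t-x_s|\le C$, we have $P_s(G)\ge1/2$ if $\eta$ is small. By (5) and (8),
$$E_s(|U_t-U_s|1_G)\le C\varepsilon\sqrt{(u-s)/(u-t)}.$$
On $G$ we have $Q_t\le U_tU_t^*\le U_sU_s^*+2a|U_t-U_s|\,\mathrm{Id}$. Averaging over $G$ under $P_s$ gives
$$Q_t\le U_sU_s^*+C\varepsilon\sqrt{(u-s)/(u-t)}\;\mathrm{Id}.$$
Integration in $t$ proves (12), because $U_sU_s^*\ge a^{-1}\mathrm{Id}$.

*Step* 4. *Crossing a block.* Put $K_0=4a\sqrt q$ and $W_t=X_t-\bar x_t$. We claim that, for a block $b=[s,t]$ and on $\{|W_s|\le K_0\sqrt{1-s}\}$,
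$$P_s\big(|W_t|\le K_0\sqrt{1-t}\big)\ge\exp\big(-\tfrac12(1+C\varepsilon)\mathcal E_b-C(1+\sqrt{\mathcal E_b})\big).\tag{13}$$

Let $\delta=t-s$. By construction $\delta\le1-t$. Let $\xi$ be the vector of length $|W_s|\wedge2K_0\sqrt\delta$ directed along $-W_s$. Then $|W_s+\xi|\le K_0(\sqrt{1-t}-\sqrt\delta)$. The curve
$$\hat x_u=\bar x_u+W_s+(u-s)\xi/\delta$$
starts at $X_s$, and the event in (13) occurs as soon as $|X_t-\hat x_t|\le K_0\sqrt\delta$.

Let $[s_i,s_{i+1}]$ be the cells of $b$, with lengths $\tau_i$. Let $G_i$ be the event that $|X_{s_j}-\hat x_{s_j}|\le K_0\sqrt\delta$ for all $j\le i$. On $G_i$ we have $|X_{s_i}-x_{s_i}|\le2K_0+K+C\le R/2$, if $\eta$ is small. On the $i$th cell define
$$\theta_u=1_{G_i}\,U_{s_i}^*(U_{s_i}U_{s_i}^*)^{-1}(\hat x_{s_{i+1}}-\hat x_{s_i})/\tau_i.$$
By (9), (12) and Minkowski's inequality, the integral of $|\theta|^2$ over each cell is at most $C$, and
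$$\Big(\int_s^t|\theta_u|^2du\Big)^{1/2}\le\Theta:=\sqrt{(1+C\varepsilon)\mathcal E_b}+C.$$
Let $P^*$ be the Girsanov probability under which $B^*=B-\int\theta\,du$ is a Brownian motion. On $G_i$, the increment of $X-\hat x$ over the $i$th cell is
$$U_{s_i}(B^*_{s_{i+1}}-B^*_{s_i})+\Gamma_{\tau_i}(s_i).$$

The first terms, multiplied by $1_{G_i}$, are $P^*$-martingale differences of total variance at most $qa^2\delta$. By the maximal inequality, their partial sums stay below $K_0\sqrt\delta/2$ in norm, except with probability $1/4$.

For the second terms, observe that the Girsanov factor of one cell has conditional $L^{p/(p-1)}$-norm at most $C$. Hölder's inequality and (8) give
$$E_s^*\sum_i1_{G_i}|\Gamma_{\tau_i}(s_i)|\le C\omega(\eta/M)\sqrt{l\delta}\le C\big(\sqrt\kappa+\omega(\eta)\big)\sqrt\delta.$$
Here $C$ does not depend on $\kappa$. We fix $\kappa$ so that this is at most $K_0\sqrt\delta/8$ for all small $\eta$. The sum then stays below $K_0\sqrt\delta/2$, except with probability $1/4$.

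Outside these two exceptional events, all the $G_i$ occur, by induction on $i$. Also $P_s^*(\int\theta\,dB^*>2\Theta)\le1/4$. Since $dP/dP^*=\exp(-\int\theta\,dB^*-\frac12\int|\theta|^2du)$, the probability in (13) is at least $\frac14\exp(-2\Theta-\Theta^2/2)$. This proves (13).

*Step* 5. *Reaching the point.* We have $|W_0|\le1\le K_0$. By (11) and (13),
$$P_0(|W_{1-h}|\le K_0\sqrt h)\ge\exp\big(-\tfrac12\bar{\mathcal E}-C_1(v+M\varepsilon)\big),$$
where $C_1$ does not depend on $K$ or $\eta$. Take $K=C_1$. By (10) and $\sqrt M\le CM\varepsilon$, the right-hand side is at least $\exp(-\frac12\mathcal E_I-CM\varepsilon)$.

On this event $|X_{1-h}-\bar x_1|\le K_0\sqrt h+Cvh\le C_2\sqrt h$. We apply Proposition 4(ii), with $L=C_2+1$, to
$$Z_u=(X_{1-h+uh}-X_{1-h})/\sqrt h.$$
When $|Z_u|<\rho_*$, the distance from $X$ to $x$ is at most $\rho_*+K+C$, which is less than $R$ if $\eta$ is small. So $Z$ satisfies $H(a^2,\rho_*,\sqrt a\,\omega(\eta\,\cdot))$. For small $\eta$ we also have $S(\sqrt a\,\omega(\eta\,\cdot))\le\varepsilon_*\wedge\frac18$. Hence the conditional law of $X_1$ dominates $ch^{-q/2}\ge c$ times Lebesgue measure on the ball of radius $\sqrt h$ around $x_1+z$. □

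PROOF OF THEOREM 8. Since the energy is finite, $|x_t-y|_T=o(\sqrt{T-t})$. So, given $\eta'>0$, the process
$$Z_u=\delta^{-1/2}Q_T^{-1/2}(X_{T-\delta+u\delta}-y)\tag{14}$$
satisfies $H(a^2,1,\sqrt a\,\omega(\eta'\,\cdot))$ for small $\delta$. Proposition 4(i) gives the continuous local density.

Take the grid of Lemma 5 with $f=0$ and with the $\eta$ of Lemma 10. Then $N\le Cn$. By Lemma 10, (7) holds with $\ell_k=0$ and $L_k=\frac12\mathcal E_{I_k}+CM_k\omega(1/M_k)$, where $\sum M_k\le\mathcal E+3N$. For any $u\in(0,1]$,
$$M\omega(1/M)\le(M+1/u)\,\omega(u),$$
as one sees by treating $1/M\le u$ and $1/M>u$ separately. With $u=n/(n+\mathcal E)$, this gives
$$\sum_kL_k\le\tfrac12\mathcal E+C(n+\mathcal E)\omega(u).$$
Since $\omega(u)\ge u\,\omega(1)$, we also have $N\le C(n+\mathcal E)\omega(u)$. Proposition 6 yields (2). □

**4. Diffusion processes.** Let $X$ be any continuous adapted solution on $[0,T]$ of
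$$dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt,\qquad X_0=x_0,$$
with Borel coefficients. Neither uniqueness nor the Markov property is needed. Let $\dot x_t=\sigma(x_t)\phi_t$, where $\phi\in L^2[0,T]$ and $x$ joins $x_0$ to $y$. We assume that $Q_t=\sigma\sigma^*(x_t)$ is invertible for each $t$. Note that $|\dot x_t|_t\le|\phi_t|$.

We fix $0<\alpha\le1$ and assume that, for every $t\in[0,T]$ and all $z,z'$ in the ellipsoid $\{|\cdot-x_t|_t\le r_t\}$,

(A) $\qquad|Q_t^{-1/2}(\sigma(z)-\sigma(z'))|\le\big(|z-z'|_t/r_t\big)^\alpha,\qquad|b(z)|_t\le1/r_t.$

In this section $p=2$.

LEMMA 11. *Let $dZ_t=U_t\,dB_t+V_t\,dt$ on $[0,1]$ and let $0<\varepsilon\le1$. Suppose that, whenever $|Z_t|\le2\rho$ and $|Z_u|\le2\rho$,*
$$\tfrac14\mathrm{Id}\le U_tU_t^*\le4\,\mathrm{Id},\qquad|V_t|\le\varepsilon,\qquad|U_u-U_t|\le\varepsilon\big(|Z_u-Z_t|+\sqrt{|u-t|}\big)^\alpha.$$
*Then $H(4,\rho,\omega)$ holds with $\omega(\delta)=C(q)(\varepsilon+1/\rho)\delta^{\alpha/2}$.*

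PROOF. On $\{|Z_t|<\rho\}$, let $\tau$ be the first time after $t$ at which $|Z-Z_t|=\rho$. Then $E_t|Z_{u\wedge\tau}-Z_t|^2\le C(u-t)$, so $P_t(\tau\le t+\delta)\le C\delta/\rho^2$. By Itô's isometry, the remainder stopped at $\tau$ has conditional $L^2$-norm at most $C\varepsilon\delta^{(1+\alpha)/2}$. These two bounds control $[\Gamma_\delta(t)/\sqrt\delta]_t$ as claimed. □

THEOREM 12. *Under* (A), *$X_T$ has a continuous density in a neighborhood of $y$, and (3) holds with $\beta=4/(2+\alpha)$ and $C=C(q,\alpha)$.*

PROOF. Let $\varepsilon_*,\rho_*$ be given by Proposition 4 for $a=4$ and $L=2$. Fix $\rho\ge\rho_*$ and $\varepsilon$ so that the modulus of Lemma 11 satisfies $S(\omega)\le\varepsilon_*\wedge\frac18$. By (A) at time $T$, Lemma 11 applies to the process (14) for small $\delta$. This gives the continuous local density.

Take the grid of Lemma 5 with $f=\eta^{-1}|\phi|r^{-\alpha/2}$, where $\eta=\eta(q,\alpha)$ is small. Since $\alpha\beta/2=2-\beta$,
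$$N\le1+C_\eta\int_0^T\frac{1+(r_t|\phi_t|)^\beta}{r_t^2}\,dt.$$
By Proposition 6, it suffices to prove that $Q_{t_{k-1}}\le4Q_{t_k}$ and that (7) holds with $L_k=\frac12\int_{I_k}|\phi|^2dt+C$.

Normalize an interval of the grid, and let $R$ be the value of $r$ at its left endpoint. On this interval $r^2\le2R^2$, so (6) gives
$$R\ge\eta^{-1/2},\qquad\int_0^1|\phi_u|\,du\le2\eta R^{\alpha/2}.$$
The constants $C$ below do not depend on $\eta$.

*Step* 1. *Straightening the curve.* By (A), $\frac14\mathrm{Id}\le\sigma\sigma^*\le4\,\mathrm{Id}$ on the ball $\mathcal B$ of center $x_0$ and radius $2^{-1/\alpha}R$. As long as $x$ stays in $\mathcal B$, its length is at most $4\eta R^{\alpha/2}$. So it never leaves $\mathcal B$ if $\eta$ is small. In particular $Q_0\le4Q_1$. Put
$$\bar Q=\int_0^1Q_u\,du,\qquad\lambda=\bar Q^{-1}(x_1-x_0),\qquad\tilde x_u=x_0+\int_0^uQ_v\lambda\,dv.$$
Then $\tilde x_1=x_1$, and the energy saved is
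$$e:=\int_0^1|\dot x_u|_u^2\,du-\langle\bar Q\lambda,\lambda\rangle=\int_0^1|\dot x_u-Q_u\lambda|_u^2\,du.$$
With $\Delta=\sup_u|x_u-\tilde x_u|$, we have
$$|\lambda|\le C\eta R^{\alpha/2},\qquad\Delta\le CR^{\alpha/2},\qquad\Delta\le2\sqrt e.\tag{15}$$

*Step* 2. *Change of probability.* We work on $\{|X_0-x_0|\le1\}$ and put $Z_u=X_u-\tilde x_u-(X_0-x_0)$. If $|Z_u|\le2\rho$ and $\eta$ is small, then $X_u\in\mathcal B$ and
$$|\sigma\sigma^*(X_u)-Q_u|\le CR^{-\alpha}(1+\Delta)^\alpha.\tag{16}$$
Let $P^*$ be the Girsanov probability associated with the bounded process $\theta_u=\sigma^*(X_u)\lambda\,1_{\{|Z_u|\le2\rho\}}$. Under $P^*$, and when $|Z_u|\le2\rho$, the drift of $Z$ is
$$(\sigma\sigma^*(X_u)-Q_u)\lambda+b(X_u).$$
By (15), (16) and $\alpha\le1$, its norm is at most $C\eta+\sqrt\eta$. If also $|Z_t|\le2\rho$, then
$$|\sigma(X_u)-\sigma(X_t)|\le R^{-\alpha}\big(|Z_u-Z_t|+4|\lambda||u-t|\big)^\alpha\le CR^{-\alpha/2}\big(|Z_u-Z_t|+\sqrt{|u-t|}\big)^\alpha.$$
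For small $\eta$, Lemma 11 and Proposition 4(ii) therefore give
$$P_0^*(Z_1\in dz,\ G)\ge c\,dz\quad\text{on }\{|z|\le2\},\qquad G=\Big\{\sup_u|Z_u|<\rho\Big\}.\tag{17}$$

*Step* 3. *The likelihood ratio.* On $G$ we have
$$\int_0^1\theta\,dB=\Big\langle\lambda,X_1-X_0-\int_0^1b(X_u)\,du\Big\rangle\le\langle\bar Q\lambda,\lambda\rangle+\langle\lambda,Z_1\rangle+C.$$
By (15) and (16), we also have on $G$
$$\int_0^1|\theta|^2du\ge\langle\bar Q\lambda,\lambda\rangle-C(1+\sqrt e).$$
Since $C\sqrt e-e/2$ is bounded above, it follows that on $G$
$$\log\frac{dP^*}{dP}\le\frac12\int_0^1|\dot x_u|_u^2\,du+\langle\lambda,Z_1\rangle+C.$$
Now $Z_1=(X_1-x_1)-(X_0-x_0)$ and $\lambda$ is deterministic. So (17) implies (7), with $\ell_k=\langle\lambda,\cdot\rangle$ and the announced $L_k$. □

We now return to the setting of Theorem 24 in [2]. Let $\mathcal N(z)^2=\varepsilon_0+\sum_i\varepsilon_i|z^i|^2$, with $\varepsilon_i\in\{0,1\}$. Assume that, for some $C_0\ge1$, the rows of the coefficients satisfy
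$$|\sigma^i(z)|+|b^i(z)|\le C_0\,\mathcal N(z),\qquad|\sigma^i(z)-\sigma^i(z')|\le C_0|z-z'|.$$
For $\mu\ge1$, let $d_\mu=d_\mu(x_0,y)$ be the infimum of $\|\phi\|_{L^2[0,T]}$ over the controls whose skeleton joins $x_0$ to $y$ and satisfies $\sigma\sigma^*(x_t)\ge\mu^{-2}\mathcal N(x_t)^2\,\mathrm{Id}>0$ for all $t$.

COROLLARY 13. *Let $\tau=C_0^4\mu^2T$. If $d_\mu<\infty$, then*
$$p_T(x_0,y)\ge\frac1{T^{q/2}\sqrt{\det\sigma\sigma^*(y)}}\exp\Big(-\frac12d_\mu^2-C(q)\big(1+\tau+\tau^{1/3}d_\mu^{4/3}\big)\Big).$$

PROOF. Along an admissible skeleton, $|v|_t\le\mu|v|/\mathcal N(x_t)$ and $|v|\le\sqrt q\,C_0\,\mathcal N(x_t)|v|_t$. Take $r_t=1/(2qC_0^2\mu)$. Since $\mathcal N$ is 1-Lipschitz, $\mathcal N\le2\mathcal N(x_t)$ on the ellipsoid in (A). Hence (A) holds with $\alpha=1$. Apply Theorem 12, use $\int|\phi|^{4/3}dt\le T^{1/3}\|\phi\|_{L^2}^{4/3}$, and take the infimum over $\phi$. □

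## APPENDIX

We prove the three optimality statements. Each extends to higher dimensions by adding independent Brownian coordinates.

The first concerns the Dini condition. It has been known since Il'in [9] that continuity of the coefficients does not ensure Gaussian bounds. The mechanism used here is that of the controlled martingales in [1].

PROPOSITION 14. *Let $p>1$ and let $\omega$ be a modulus which is not Dini. There is a real martingale $X$ for which the curve $x\equiv0$ is $(1,4,1,\omega)$-elliptic on $[0,1]$, and yet $P(|X_1|\le u)=o(u)$ as $u\to0$.*

PROOF. We may assume that $p\ge2$. Put $\chi(\xi)=(1-\xi^2)_+$ and $\varepsilon=c\,\omega\le1$, with $c$ small. Let
$$dX_t=U_t\,dB_t,\qquad X_0=0,\qquad U_t=1+\varepsilon(1-t)\,\chi\big(X_t/\sqrt{1-t}\big).$$
The coefficient is bounded, and is Lipschitz in space away from $t=1$. So $X$ is well defined on $[0,1]$.

Let $s=1-t$ and $t<t'<t+\delta\le1$. If $\delta\ge s/2$, then $|U_{t'}-U_t|\le\varepsilon(s)\le\sqrt2\,\varepsilon(\delta)$. If $\delta<s/2$, then
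$$|U_{t'}-U_t|\le C\varepsilon(s)\big(|X_{t'}-X_t|/\sqrt s+\delta/s\big),$$
so $\|U_{t'}-U_t\|_{p,t}\le C\varepsilon(s)\sqrt{\delta/s}\le C\varepsilon(\delta)$. Burkholder's inequality gives (H, ii) if $c$ is small.

Put $m(s,h)=Eg(s+h,X_{1-s})$. By Itô's formula,
$$\partial_sm(s,h)=-\tfrac12E\big((U_{1-s}^2-1)\,g''(s+h,X_{1-s})\big)\ge0,\tag{18}$$
because $g(s+h,\cdot)$ is concave on $[-\sqrt s,\sqrt s]$. Thus $m(s,h)\le g(1+h,0)\le1$, and consequently
$$P(|X_{1-s}|\le u)\le Cu\qquad\text{for }u\ge\sqrt s.\tag{19}$$
Integrating (18) with $h=0$, we also get
$$\int_0^1\frac{\varepsilon(s)}s\,\frac{P(|X_{1-s}|\le\sqrt s/2)}{\sqrt s}\,ds<\infty.\tag{20}$$

Suppose that $\inf_sm(s,0)>0$. By (19), the contribution of $\{|X_{1-s}|>K\sqrt s\}$ to $m(s,0)$ is uniformly small for large $K$. Hence $P(|X_{1-s}|\le K\sqrt s)\ge c'\sqrt s$ for some $K,c'>0$ and all $s$. The increment $X_{1-s}-X_{1-2s}$ differs from the Brownian increment by at most $\varepsilon(2s)\sqrt s=o(\sqrt s)$ in conditional $L^2$-norm. It follows that $P(|X_{1-s}|\le\sqrt s/2)\ge c''\sqrt s$ for small $s$, which contradicts (20).

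So $\inf_sm(s,0)=0$. Since $\limsup_{h\to0}m(0,h)\le m(s,0)$ for every $s>0$, we obtain $Eg(h,X_1)\to0$ as $h\to0$. This implies the assertion. □

The next example shows that the remainder in (2) has the right order for every Dini modulus.

PROPOSITION 15. *Let $p>1$ and let $\omega$ be a modulus. There is $c>0$ with the following property. For every large integer $M$, there is a real Itô process for which $x_t=t\sqrt M$ is $(1,1,1,\omega)$-elliptic on $[0,1]$, so that $\mathcal E=M$ and $n=2$, and*
$$p_1(0,\sqrt M)\le\exp\big(-\tfrac12M-cM\omega(1/M)\big).$$

PROOF. Let $\xi_i=\sqrt M(B_{i/M}-B_{(i-1)/M})$ and $\varepsilon=c_1\omega(1/M)\le1/2$. Take $U=1$ and
$$V_t=-\varepsilon\sqrt M\operatorname{sgn}\xi_i\qquad\text{for }i/M\le t<(i+1)/M,\quad1\le i<M,$$
with $V=0$ on $[0,1/M)$.

For $\delta\le1/M$ we have $|\Gamma_\delta(t)|\le\varepsilon\sqrt M\delta\le c_1\sqrt\delta\,\omega(\delta)$. For $\delta>1/M$, $\Gamma_\delta(t)$ is a sum of at most $M\delta+2$ terms, each bounded by $\varepsilon/\sqrt M$. Given $\mathcal F_t$, all but the first two are independent and symmetric. By Khintchine's inequality, $\|\Gamma_\delta(t)\|_{p,t}\le C\varepsilon\sqrt\delta$. So (H, ii) holds if $c_1$ is small.

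We have $\sqrt MX_1=W+\xi_M$, where $W=\sum_{i<M}(\xi_i-\varepsilon\operatorname{sgn}\xi_i)$. Moreover $g(1,z)\le e^{-z}$, and
$$Ee^{\xi_1-\varepsilon\operatorname{sgn}\xi_1}=e^{1/2}\big(\cosh\varepsilon-P(|\xi_1|\le1)\sinh\varepsilon\big)\le e^{1/2-\varepsilon/4}.$$
Therefore
$$p_1(0,\sqrt M)=\sqrt M\,Eg(1,M-W)\le\sqrt M\,e^{-M/2-M\varepsilon/4}.$$
The factor $\sqrt M$ is absorbed because $M\varepsilon\ge c_1\omega(1)\sqrt M$. □

Finally, the power $\beta$ in (3) cannot be lowered when $q\ge2$.

PROPOSITION 16. *Let $0<\alpha\le1$, $v(z)=\frac12(|z|^\alpha\wedge1)$ and*
$$dX_t^1=\sqrt{1-v(X_t^2)}\,dB_t^1,\qquad dX_t^2=dB_t^2,\qquad X_0=0.$$
*For $y=(1,0)$ and $T\le1$,*
$$\exp(-CT^{1-\beta})\le T\,e^{1/(2T)}\,p_T(0,y)\le C\exp(-cT^{1-\beta}).$$

PROOF. The lower bound is Theorem 12 with $x_t=(t/T,0)$ and $r=1$.

Given $B^2$, the variable $X_T^1$ is centered Gaussian with variance $A=T-\int_0^Tv(B_t^2)\,dt\ge T/2$, and $1/A\ge1/T+T^{-2}\int_0^Tv(B_t^2)\,dt$. On $[0,T/2]$, the law of the Brownian bridge from $0$ to $0$ of length $T$ has density at most $\sqrt2$ with respect to Wiener measure. Hence
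$$T\,e^{1/(2T)}\,p_T(0,y)\le C\,E\exp\Big(-\frac1{2T^2}\int_0^{T/2}v(B_t^2)\,dt\Big).$$
Let $\delta=T^\beta\le1$, so that $\delta^{1+\alpha/2}=T^2$. The interval $[0,T/2]$ contains $\lfloor T^{1-\beta}/2\rfloor$ consecutive intervals of length $\delta$. By the Markov property and scaling, each contributes a factor at most
$$\sup_{z\in R}E\exp\Big(-\frac14\int_0^1\big(|z+B_u^2|^\alpha\wedge1\big)\,du\Big).$$
The expectation is continuous in $z$, is less than $1$, and tends to $e^{-1/4}$ at infinity. So the supremum is less than $1$, and the upper bound follows. □
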